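\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mob}{\text{\rm M\"ob}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\vnot}{\mathbin{\bar\otimes}}

\numberwithin{equation}{section}
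\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[]{On finiteness of characters of unitary conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus of a rational chiral conformal field theory records its modular tensor category and its central charge $c$.
Tener and Wang conjectured that each genus supports finitely many character vectors, and proved finiteness for extremal vertex operator algebras with two or three irreducible modules.
We prove their conjecture for all unitary vertex operator algebras, in every rank and central charge and without extremality.
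The proof rests on a bound for the number of states in terms of the central charge alone: there is an absolute constant $K$ such that every unitary strongly rational vertex operator algebra satisfies $\dim \mcV_n \le \exp(2\pi\sqrt{cn/6}+Kc)$ for all $n$.
We also show that extremal characters are determined by their minimal energies whenever the twists are distinct up to duality, and that this can fail in rank four.
\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional topological phase of matter has many possible chiral edges.
The bulk fixes a modular tensor category $\mcC$, and an edge is modeled by a unitary vertex operator algebra (VOA) $\mcV$ with $\Rep(\mcV)\cong\mcC$.
Stacking with a holomorphic theory changes the edge but not the bulk, so one should also fix the central charge $c$.
H\"ohn \cite{Hoehn03} called the pair $(\mcC,c)$ a genus, and conjectured that each genus contains finitely many VOAs.
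Tener and Wang \cite{TW} put forward the weaker conjecture that each genus has finitely many character vectors.
As evidence, they showed for unitary $\mcC$ of rank two or three that the character vector of an \emph{extremal} VOA is determined by its minimal energies, for which there are finitely many choices.

Later work has concentrated on small rank or small central charge.
Grady, Lam, Tener and Yamauchi \cite{GLTY} found all extremal characters of rank two, and Franc and Mason \cite{FM} treated a class of VOAs of rank three.
There are classifications of theories with few modules and $c$ up to about $24$ \cite{MR,Rayhaun}, and the search for characters by modular differential equations continues \cite{DasMukhi,GS}.
Dong and Mason's theorem on the Lie algebra $\mcV_1$ \cite{DM} bounds $\dim\mcV_1$ in terms of $c$, which gives finiteness of holomorphic characters for $c<48$.
At $c=48$, one may add any positive integer to a holomorphic character without spoiling modularity or positivity, and doing so changes $\dim \mcV_2$.
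What is needed in general is an upper bound for the number of light states.
Modular invariance gives degeneracy bounds under restrictions on the central charge or on the light spectrum \cite{HSC,HKS}, but we know of no earlier bound on $\dim\mcV_2$ that holds for all $c$.

Our main result supplies such a bound in every weight.
It combines Theorem \ref{thmMain} and Proposition \ref{propExtremal} below.

\begin{thm}
There is an absolute constant $K$ for which the following hold.
\begin{enumerate}
\item Every unitary strongly rational VOA $\mcV$ of central charge $c$ satisfies
$$
\dim\mcV_n\le \exp\big(2\pi\sqrt{cn/6}+Kc\big)\qquad\text{for all } n\ge 0.
$$
\item If $\mcC$ has rank $d$ and total quantum dimension $\mcD$, then the unitary VOAs in the genus $(\mcC,c)$ have at most $(\mcD e^{Kc})^{d(1+c/24)}$ different character vectors.
\item If the simple objects of $\mcC$ have distinct twists up to duality, then the character vector of an extremal VOA in the genus $(\mcC,c)$, unitary or not, is determined by its minimal energies.
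\end{enumerate}
\end{thm}

Part (2) proves \cite[Conj. 2.3]{TW}, and hence the character version of \cite[Conj. 2.7]{TW}, for unitary VOAs.
Part (3) contains the uniqueness theorem of \cite{TW}.
Its hypothesis on twists cannot be dropped: we exhibit two unitary extremal VOAs of rank four with the same genus and minimal energies but different characters.
We do not prove H\"ohn's conjecture on isomorphism classes, and (1) and (2) make no claim about non-unitary VOAs.

Our main tool is the conformal net of $\mcV$, constructed by Carpi, Kawahigashi, Longo and Weiner \cite{CKLW} under the hypothesis of strong locality.
The analytic core of the paper, Theorem \ref{thmCounting}, holds for every strongly local VOA, rational or not.
A recent preprint of OpenAI \cite{OAI} shows that all unitary strongly rational VOAs are strongly local.
The closest earlier result is the theorem of Henriques and Tener \cite{HT} that $r^{L_0}$ is trace class in every conformal net, which Xu \cite{Xu} has applied to mutual information.
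That theorem concerns one net at a time, whereas we need an estimate that is uniform over all nets of a given central charge, and our proof does not use it.
We take from Morinelli, Tanimoto and Weiner \cite{MTW} the idea of studying $\ip{\Omega,Az^{L_0}B\Omega}$ through local factorizations of $z^{L_0}$ and Cauchy's formula.
The new step is to play the resulting upper bound against a lower bound which is independent of the VOA.

\section{Vertex operator algebras, characters, and conformal nets}

\subsection{VOAs and their genera}

A VOA is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type.
Let $\mcV=M_0,\dots,M_{d-1}$ be its irreducible modules, let $M_i(m)$ be the $m$-eigenspace of $L_0$, and let $h_i$ be the minimal energy of $M_i$.
As in \cite{TW}, when we speak of a VOA in a genus we mean a strongly rational one with $c>0$ and $h_i>0$ for $i>0$.
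The character vector $\bbX$ has entries
$$
\ch M_i(\tau)=\sum_m \dim M_i(m)\,q^{m-c/24},\qquad q=e^{2\pi i\tau}.
$$

We use the following standard facts \cite{Zhu,Huang,DLN,DJX}.
The category $\mcC=\Rep(\mcV)$ is modular, with twists $\theta_i=e^{2\pi i h_i}$.
The function $\bbX$ is holomorphic on $\bbH$ and satisfies $\bbX(\gamma\cdot\tau)=\rho(\gamma)\bbX(\tau)$ for a unitary representation $\rho$ of $\SL(2,\Z)$ which depends only on the genus $(\mcC,c)$.
The matrix $T$ representing $\tau\mapsto\tau+1$ is diagonal with entries $e^{-2\pi i c/24}\theta_i$.
The matrix $S$ representing $\tau\mapsto-1/\tau$ is symmetric, and
\begin{equation}\label{eqS}
S_{0i}\ge S_{00}=1/\mcD>0,\qquad\text{where } \mcD=\sqrt{\dim\mcC}.
\end{equation}
Dual modules $M_i$ and $M_{i^*}$ have the same character.

\begin{conjecture}[{\cite[Conj. 2.3]{TW}}]\label{cnjCharacters}
The VOAs in a given genus have finitely many character vectors.
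\end{conjecture}

\subsection{Extremal VOAs}

The valence formula, applied to a Wronskian, gives the following inequality \cite{MMS}, \cite[\S3]{Mason07}.

\begin{theorem}\label{thmWronskian}
Let $f_1,\dots,f_p$ be linearly independent holomorphic functions on $\bbH$ whose span is $\SL(2,\Z)$-invariant, and suppose that $f_i\in q^{a_i-c/24}\C[[q]]$ with $a_i$ real.
Then $6\sum a_i\le\binom p2+\frac{pc}4$.
\end{theorem}

\begin{definition}[{\cite[Def. 2.5]{TW}}]
Let $\Sigma$ index a basis for the span of the characters of a non-holomorphic VOA, and let $p=|\Sigma|$.
The VOA is \emph{extremal} if
\begin{equation}\label{eqExtremal}
\binom p2+\frac{pc}4<6\Big(1+\sum_{i\in\Sigma}h_i\Big).
\end{equation}
\end{definition}

\subsection{Conformal nets}

Our reference for this subsection is \cite{CKLW}.
Let $\mcV$ be a simple unitary VOA, not necessarily rational, with vacuum $\Omega$ and Hilbert space completion $\mcH$.
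Inner products are antilinear in the first variable.
Let $P_n$ be the projection onto $\mcV_n$, let $Q_h$ be the projection onto the quasi-primary space $\mcV_h\cap\ker L_1$, and let $N_h$ be the rank of $Q_h$.
For $n\ge1$ we have
\begin{equation}\label{eqDecomposition}
\mcV_n=\bigoplus_{h=1}^n L_{-1}^{n-h}Q_h\mcV,\qquad \dim\mcV_n=N_1+\dots+N_n .
\end{equation}
A quasi-primary $w$ of weight $h$ is \emph{Hermitian} if the modes of $Y(w,t)=\sum w_nt^{-n-h}$ satisfy $w_n^*=w_{-n}$.
Each space $Q_h\mcV$ has an orthonormal basis of Hermitian vectors.

Let $\D$ be the open unit disc and $\Mob$ its automorphism group, represented on $\mcH$ by $U$.
For $a\in\D$ put $\gamma_a(\zeta)=(\zeta+a)/(1+\bar a\zeta)$.
For a quasi-primary $w$ and $t\in\D$, put $w(t)=e^{tL_{-1}}w\in\mcH$.
If $w$ and $\tilde w$ both have weight $h$, then
\begin{equation}\label{eqCoherent}
\ip{w(s),\tilde w(t)}=\frac{\ip{w,\tilde w}}{(1-\bar st)^{2h}},\qquad U(\gamma)w(t)=\gamma'(t)^h\,w(\gamma(t)).
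\end{equation}

An interval is an open, non-empty, non-dense arc $I\subset S^1$, and $I'$ is the interior of its complement.
The VOA is \emph{strongly local} if its fields satisfy polynomial energy bounds and the von Neumann algebras $\mcA(I)$, generated by the closed smeared fields $Y(v,f)$ with $f$ supported in $I$, commute for disjoint intervals.
In that case $\mcA$ is a conformal net \cite[Thm. 6.8]{CKLW}.
In particular $U(\gamma)\mcA(I)U(\gamma)^*=\mcA(\gamma I)$, and Haag duality $\mcA(I)'=\mcA(I')$ holds.
Moreover $\mcV\otimes\mcV$ is strongly local, with local algebras $\mcA(I)\vnot\mcA(I)$ \cite[Cor. 8.2]{CKLW}.
If $w$ is Hermitian, $A\in\mcA(I)$, and $f$ is supported in $I'$, then for smooth vectors $\psi,\psi'$ we have
\begin{equation}\label{eqLocality}
\ip{\psi,A\,Y(w,f)\psi'}=\ip{Y(w,\bar f)\psi,A\psi'}.
\end{equation}

We will need two results of \cite{MTW}: its main theorem (the split property) and its Proposition 3.1.
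The norm of $\sum A_k\otimes B_k$ always means the operator norm on $\mcH\otimes\mcH$.

\begin{theorem}[\cite{MTW}]\label{thmMTW}
Let $\mcA$ be a conformal net with central charge $c$.
\begin{enumerate}
\item If $I_1,I_2$ have disjoint closures, $A_k\in\mcA(I_1)$ and $B_k\in\mcA(I_2)$, then $\|\sum A_kB_k\|=\|\sum A_k\otimes B_k\|$ for finite sums.
\item Suppose that $I_1\cup I_2=S^1$, and let $\nu$ be a positive integer such that both components of $I_1\cap I_2$ are longer than $6\pi/\nu$.
For $0<r<1$ there are $C\in\mcA(I_1)$ and $D\in\mcA(I_2)$ with $r^{L_0}=CD$ and $\|C\|,\|D\|\le r^{-c(\nu^2-1)/48}$.
\end{enumerate}
\end{theorem}

The next theorem is used only in Section \ref{secMain}.

\begin{theorem}[{\cite[main theorem, (1) and (2)]{OAI}}]\label{thmOAI}
A unitary strongly rational VOA is strongly local, and all of its irreducible modules are unitarizable.
\end{theorem}

In a unitary module all energies are non-negative, and a vector of energy zero is killed by $L_{-1}$ and so generates a copy of $\mcV$.
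Thus the condition $h_i>0$ is automatic for unitary strongly rational VOAs.

\section{Counting states}

Throughout this section $\mcV$ is a strongly local simple unitary VOA.
A constant is \emph{absolute} if it does not depend on $\mcV$, on its central charge, or on any conformal weight.

\begin{theorem}\label{thmCounting}
There is an absolute constant $K$ such that $\dim\mcV_n\le e^{K(c+n)}$ for all $n\ge0$.
\end{theorem}

Only the value of $K$ can be improved, since the $k$-th tensor power of the $E_8$ lattice VOA has $c=8k$ and at least $248^k$ states of weight $k$.

Here is the plan of the proof.
Let $w_1,\dots,w_N$ be a Hermitian orthonormal basis of $Q_h\mcV$; from now on subscripts on $w$ label basis vectors.
We study the overlap of the unit vector $N^{-1/2}\sum w_i\otimes w_i$ with vectors created from the vacuum by local contractions.
The Virasoro algebra forces this overlap to be small when $N$ is large, while locality prevents it from being small.

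\subsection{An upper bound from the central charge}

Let $\mcS$ be the semigroup of M\"obius maps $g$ with $g(\overline\D)\subset\D$, and write $m_r(\zeta)=r\zeta$.
Call $u\in\mcS$ \emph{positive} if $u=\gamma_am_r\gamma_a^{-1}$ with $a\in\D$ and $0<r<1$.
Every closed hyperbolic disc is the image of $\overline\D$ under exactly one positive map.
Hence each $g\in\mcS$ factors uniquely as $g=u\,\kappa(g)$ with $u$ positive and $\kappa(g)\in\Mob$, and $a$, $r$ and $\kappa(g)$ depend continuously on $g$.
Define the contraction
$$
\pi(g)=U(\gamma_a)\,r^{L_0}\,U(\gamma_a)^*\,U(\kappa(g)).
$$
By \eqref{eqCoherent}, $\pi(g)w(t)=g'(t)^hw(g(t))$.
The vectors $w(t)$, including $\Omega$, span a dense subspace, so $\pi$ is multiplicative.

The map $\kappa$ is not multiplicative, and this lets us separate two points of the circle.

\begin{lemma}\label{lemSeparatePoints}
For $g\in\mcS$ and $p_1,p_2\in S^1$ there is a positive $u$ such that $u^{-1}g\in\mcS$ and $\kappa(u^{-1}g)(p_2)\ne p_1$.
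\end{lemma}

\begin{proof}
Replacing $g$ by $g\kappa(g)^{-1}$ and $p_2$ by $\kappa(g)(p_2)$, and then conjugating by $\Mob$, we may assume that $g=m_r$ and $p_1=i$.
If $p_2\ne i$, take $u=m_{\sqrt r}$.

If $p_2=i$, take $u=\gamma_{1/2}m_s\gamma_{1/2}^{-1}$ with $s$ so close to $1$ that $v=u^{-1}m_r$ lies in $\mcS$.
The map $v$ commutes with complex conjugation and is increasing on $[-1,1]$, so $\kappa(v)=\gamma_b$ with $b$ real.
Suppose that $b=0$, so that $v$ is positive.
With $\iota(\zeta)=1/\bar\zeta$, the involution $g\mapsto \iota g^{-1}\iota$ reverses products and fixes positive maps.
Applying it to $m_r=uv$ gives $m_r=vu$.
Then $u$ commutes with $m_r$ and so fixes $0$, which is false.
Thus $b\ne0$, and $\gamma_b(i)\ne i$.
\end{proof}

\begin{proposition}\label{propUpper}
There are absolute constants $\ell\in(0,\pi)$ and $K_0$ with the following property.
If $I_1$ and $I_2$ are intervals of length at most $\ell$, not necessarily disjoint, and $X=\sum A_k\otimes B_k$ is a finite sum with $A_k\in\mcA(I_1)$ and $B_k\in\mcA(I_2)$, then
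$$
\Big|\sum_k\ip{\Omega,A_kQ_hB_k\Omega}\Big|\le 9^he^{K_0c}\|X\|\qquad\text{for all } h\ge1.
$$
\end{proposition}

\begin{proof}
We first show that for each compact $\mcK\subset\mcS$ there are $\ell$ and $K_0$, depending only on $\mcK$, such that
\begin{equation}\label{eqAnnulus}
\Big|\sum_k\ip{\Omega,A_k\pi(g)B_k\Omega}\Big|\le e^{K_0c}\|X\|\qquad\text{for all } g\in\mcK .
\end{equation}
By compactness of $\mcK\times S^1\times S^1$ and the Lebesgue number lemma, it is enough to prove \eqref{eqAnnulus} for $g$ near a given $g_0$, with $I_1,I_2$ sufficiently small neighborhoods of given points $p_1,p_2$.
The neighborhoods and the constant must not depend on $\mcV$.

Apply Lemma \ref{lemSeparatePoints} to $(g_0,p_1,p_2)$ to get $u$.
Choose intervals $F\ni p_1$ and $G\ni\kappa(u^{-1}g_0)(p_2)$ with disjoint closures, and $I_1\ni p_1$ with $\overline{I_1}\subset F$.
Choose $I_2\ni p_2$ and a compact neighborhood $\mcN$ of $g_0$ such that $u^{-1}g\in\mcS$ and $\kappa(u^{-1}g)I_2\subset G$ for $g\in\mcN$.
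For such $g$, write $g=uv\gamma$ with $v$ positive and $\gamma=\kappa(u^{-1}g)$.

We have $I_1'\cup F=F'\cup G'=S^1$.
Conjugating Theorem \ref{thmMTW}(2) by M\"obius unitaries gives
\begin{align*}
\pi(u)&=C_1D_1,& C_1&\in\mcA(I_1'),& D_1&\in\mcA(F),\\
\pi(v)&=C_2D_2,& C_2&\in\mcA(F'),& D_2&\in\mcA(G').
\end{align*}
The parameters $(a,r)$ of $v$ stay in a compact subset of $\D\times(0,1)$, so one integer $\nu$ serves for all $g\in\mcN$.
The product of the four norms is therefore at most $e^{K_0c}$, with $K_0$ independent of $\mcV$ and $g$.

Since $D_1$ commutes with $C_2$, we get $\pi(g)=CD\,U(\gamma)$, where $C=C_1C_2\in\mcA(I_1')$ and $D=D_1D_2\in\mcA(G')$.
Now $C$ commutes with $A_k$, and $D$ commutes with $B_k^\gamma=U(\gamma)B_kU(\gamma)^*\in\mcA(G)$.
Hence
$$
\sum_k\ip{\Omega,A_k\pi(g)B_k\Omega}=\Big\langle C^*\Omega,\Big(\sum_kA_kB_k^\gamma\Big)D\Omega\Big\rangle .
$$
Theorem \ref{thmMTW}(1) gives $\|\sum A_kB_k^\gamma\|=\|X\|$, and \eqref{eqAnnulus} follows.

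We apply \eqref{eqAnnulus} to the compact set of maps
$$
g(\zeta)=x+\frac{z\zeta}{1-y\zeta},\qquad |x|=|y|=|z|=\tfrac13,
$$
which satisfy $|g|\le\frac56$ on $\overline\D$.
Between vectors of $\mcV$, the matrix coefficients of $\pi(g)$ are those of $e^{xL_{-1}}z^{L_0}e^{yL_1}$, and they are polynomials in $x,y,z$.
Integrating $\pi(g)x^{-j}y^{-j}z^{j-h}$ over this torus therefore produces the finite rank operator
$$
R_j=(j!)^{-2}L_{-1}^jP_{h-j}L_1^j .
$$
So $|\sum_k\ip{\Omega,A_kR_jB_k\Omega}|\le3^{h+j}e^{K_0c}\|X\|$.
Since $\sum_{j<h}3^{h+j}\le9^h$, the proposition now follows from the $\mathfrak{sl}_2$ projector identity
\begin{equation}\label{eqProjector}
Q_h=\sum_{j=0}^{h-1}(-1)^j\binom{2h-2}{j}^{-1}R_j .
\end{equation}

To check \eqref{eqProjector}, note that for $0\le m<h$ the operator $R_j$ acts on $L_{-1}^mQ_{h-m}\mcV$ by the scalar $\binom mj\binom{2h-m-1}{j}$.
For $m=0$ the right side of \eqref{eqProjector} thus acts as $1$.
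For $m\ge1$ the ratio $\binom{2h-m-1}{j}/\binom{2h-2}{j}$ agrees on $0\le j\le m$ with a polynomial in $j$ of degree $m-1$.
Its $m$-th finite difference vanishes, so the right side acts as $0$.
\end{proof}

\subsection{Analytic continuation}

Put $\lambda(t)=\big|1-|t|^2\big|$.
We will twice use the following form of the two-constants theorem.

\begin{lemma}\label{lemPropagation}
Let $\mcO\subset\C$ be open and connected, let $\Delta\subset\mcO\setminus S^1$ be a closed disc of positive radius, and let $\mcK\subset\mcO$ be compact.
There are $C\ge1$ and $\alpha>0$, depending only on these sets, with the following property.
If $m\ge1$, $0\le\delta\le1$, and $f$ is holomorphic on $\mcO$ with $|f|\le\lambda^{-m}$ on $\mcO\setminus S^1$ and $|f|\le\delta\lambda^{-m}$ on $\Delta$, then $|f|\le C^m\delta^\alpha$ on $\mcK$.
\end{lemma}

\begin{proof}
Choose a connected open set $\mcO_1\supset\mcK\cup\Delta$ with compact closure in $\mcO$.
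The function $\log\lambda$ is locally integrable.
The mean value inequality for $\log|f|$, on discs of a fixed radius, therefore gives $|f|\le C^m$ on $\mcO_1$, with $C$ depending only on the sets.
After enlarging $C$ we also have $|f|\le C^m\delta$ on $\Delta$.
Now apply the three circles theorem to $C^{-m}f$ along finitely many chains of discs in $\mcO_1$ which start in $\Delta$ and cover $\mcK$.
\end{proof}

The functions to which we apply this lemma come from locality, in the manner of \cite{FJ}.

\begin{lemma}\label{lemContinuation}
Let $w$ be a Hermitian quasi-primary unit vector of weight $h\ge1$, and let $A\in\mcA(I)$.
\begin{enumerate}
\item The function equal to $\ip{\Omega,Aw(t)}$ for $|t|<1$, and to $t^{-2h}\ip{w(1/\bar t),A\Omega}$ for $|t|>1$, extends holomorphically across $I'$.
\item Suppose that $I'$ is centered at $1$. Then the function
$$
g_A(t)=(1-t^2)^{2h}\ip{w(\bar t),Aw(t)},\qquad |t|<1,
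$$
extends holomorphically to $\C\setminus\overline I$, with $g_A(1/t)=g_A(t)$ and $g_A(1)=\ip{\Omega,A\Omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the functions below grow at most polynomially at the boundary, and boundary values are taken as distributions.
We use the edge-of-the-wedge theorem in this form \cite[\S2-5]{SW}.

The two functions in (1) have boundary values $\ip{\Omega,AY(w,t)\Omega}$ and $\ip{\Omega,Y(w,t)A\Omega}$.
These agree on $I'$ by \eqref{eqLocality}, which proves (1).

For (2), consider the formal series $E(x,y)=(x-y)^{2h}Y(w,x)Y(w,y)\Omega$.
We have $w_{(k)}w=0$ for $k\ge2h$, so $E$ is symmetric in $x$ and $y$.
It has no negative powers of $y$, and hence is a power series in both variables.
It equals $e^{yL_{-1}}(x-y)^{2h}Y(w,x-y)w$, and $w_{(2h-1)}w=\Omega$, so $E(x,x)=\Omega$.
By the energy bounds, the norms of its coefficients grow polynomially.
Thus $G_0(x,y)=\ip{\Omega,AE(x,y)}$ is a symmetric holomorphic function on $\D\times\D$, equal to $\ip{\Omega,A\Omega}$ on the diagonal.

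For $|x|>1>|y|$, put
$$
G_+(x,y)=(1-y/x)^{2h}\ip{w(1/\bar x),Aw(y)},
$$
and for $|y|>1>|x|$, put $G_-(x,y)=G_+(y,x)$.
The boundary value of $G_+$ is
$$
(x-y)^{2h}\ip{\Omega,Y(w,x)AY(w,y)\Omega},
$$
which by \eqref{eqLocality} agrees on $I'\times I'$ with that of $G_0$.
The same holds for $G_-$, since $G_0$ is symmetric.
The domains of $G_+$ and $G_-$ are opposite wedges, so these two functions extend to a single function $G$ that is holomorphic near $I'\times I'$.
As $G$ and $G_0$ have the same boundary value there, they agree on the nearby part of $\D\times\D$.
In particular $G(1,1)=\ip{\Omega,A\Omega}$.

Finally, $t\in I'$ implies $1/t\in I'$.
The required extension is $G_+(1/t,t)$ for $0<|t|<1$, is $G_-(1/t,t)$ for $|t|>1$, and is $G(1/t,t)$ near $I'$.
\end{proof}

\subsection{A lower bound from locality}

The next lemma is a standard consequence of Uhlmann's description of transition probability \cite{Uhlmann}.

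\begin{lemma}\label{lemUhlmann}
Let $\mcM$ be a von Neumann algebra on a Hilbert space containing vectors $\xi$ and $\eta$.
If $|\ip{\eta,X\xi}|\le\delta$ for every contraction $X\in\mcM$, then there is a projection $e\in\mcM'$ with $\|e\xi\|^2+\|(1-e)\eta\|^2\le\delta$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\psi$ be the vector functionals of $\xi$ and $\eta$ on $\mcM'$, and let $\xi_0$ and $\eta_0$ represent them in the positive cone of the standard form of $\mcM'$.
The maps $a\xi_0\mapsto a\xi$ and $a\eta_0\mapsto a\eta$ extend to $\mcM'$-linear partial isometries $v_1$ and $v_2$.
Then $v_2v_1^*$ is a contraction in $\mcM$, so $\ip{\eta_0,\xi_0}=\ip{\eta,v_2v_1^*\xi}\le\delta$.
The Powers--St\o rmer inequality \cite[Thm. IX.1.2]{Takesaki} gives
$$
\|\varphi-\psi\|\ge\|\xi_0-\eta_0\|^2\ge\varphi(1)+\psi(1)-2\delta .
$$
If $e$ is the support of the positive part of $\psi-\varphi$, then
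$$
\|\varphi-\psi\|=\varphi(1)+\psi(1)-2\varphi(e)-2\psi(1-e),
$$
and the claim follows.
\end{proof}

We can now prove a quantitative Reeh--Schlieder theorem.
Its constant does not even depend on the central charge.

\begin{proposition}\label{propLower}
Let $J$ be an interval centered at $1$, and let $0<\sigma<1$.
There is a constant $C_1$, depending only on $J$ and $\sigma$, such that every Hermitian quasi-primary unit vector $w$ of weight $h\ge1$ satisfies
$$
\sup\big\{|\ip{\Omega,Xw(t)}|\;:\;|t|\le\sigma,\ X\in\mcA(J),\ \|X\|\le1\big\}\ge C_1^{-h}.
$$
\end{proposition}

\begin{proof}
Call the supremum $\varepsilon$.
We may assume that $\varepsilon<\frac14$.
Expand $w(t)=\sum t^kw^{(k)}$.
Cauchy's estimate gives $|\ip{\Omega,Xw^{(k)}}|\le\varepsilon\sigma^{-k}$ for every contraction $X\in\mcA(J)$.
In $\mcH\otimes\ell^2$, with standard basis $b_0,b_1,\dots$ of $\ell^2$, put
$$
\xi=\sum_{k\ge0}(\sigma/2)^kw^{(k)}\otimes b_k,\qquad\eta=\Omega\otimes b_0 .
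$$
The matrix entries of a contraction $X\in\mcA(J)\vnot B(\ell^2)$ are contractions in $\mcA(J)$, so $|\ip{\eta,X\xi}|\le2\varepsilon$.
By Haag duality and Lemma \ref{lemUhlmann}, there is a projection $e\in\mcA(J')$ with
$$
\|(1-e)\Omega\|^2+\sum_{k\ge0}(\sigma/2)^{2k}\|ew^{(k)}\|^2\le2\varepsilon .
$$
Hence $\ip{\Omega,e\Omega}\ge\frac12$, and by Cauchy--Schwarz $\|ew(t)\|^2\le3\varepsilon$ for $|t|\le\sigma/4$.

Let $g_e$ be given by Lemma \ref{lemContinuation}(2) with $I=J'$.
By \eqref{eqCoherent} and the symmetry $t\mapsto1/t$, we have $|g_e(t)|\le|1-t^2|^{2h}\lambda(t)^{-2h}$ for $t\notin S^1$.
For $|t|\le\sigma/4$ we have
$$
|g_e(t)|=|1-t^2|^{2h}\,|\ip{ew(\bar t),ew(t)}|\le3\varepsilon|1-t^2|^{2h}.
$$
Apply Lemma \ref{lemPropagation} to $5^{-2h}g_e$, with $\mcO=\{|t|<2\}\setminus\overline{J'}$, $\Delta=\{|t|\le\sigma/4\}$, $\mcK=\{1\}$, $m=2h$ and $\delta=3\varepsilon$.
This gives
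$$
\tfrac12\le g_e(1)\le(5C)^{2h}(3\varepsilon)^\alpha,
$$
where $C$ and $\alpha$ depend only on $J$ and $\sigma$.
Solving for $\varepsilon$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmCounting}}

Take $\ell$ and $K_0$ from Proposition \ref{propUpper}, and let $J$ be the interval of length $\ell/2$ centered at $1$.
The length of $\gamma_x^{-1}J$ is continuous in $x\in\D$, equals $\ell/2$ at $x=0$, and tends to $0$ as $x\to-1$.
So we can choose $\sigma\in(0,1)$ and an open disc $\mcB$ centered at $-1$, with $\mcB\cap S^1\subset J'$, such that $\gamma_x^{-1}J$ has length at most $\ell$ in the following two cases:
$$
|x|\le\sigma,\qquad\text{and}\qquad x=1/\bar y\ \text{ with } y\in\mcB\setminus\overline\D .
$$
All of these choices are absolute.

Fix $h\ge1$, and put $N=N_h$ and $M=9^he^{K_0c}$.
We will show that $\sqrt N\le C_3^hM$ for an absolute $C_3\ge1$.
We may assume that $\delta:=M/\sqrt N<1$.
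Let $w_1,\dots,w_N$ be a Hermitian orthonormal basis of $Q_h\mcV$.
Then
$$
W=N^{-1/2}\sum_iw_i\otimes w_i
$$
is a Hermitian quasi-primary unit vector of weight $2h$ in $\mcV\otimes\mcV$, and $W(t)=N^{-1/2}\sum w_i(t)\otimes w_i(t)$.

Let $X=\sum A_k\otimes B_k$ be a finite sum with $A_k,B_k\in\mcA(J)$ and $\|X\|\le1$, and fix $x$ with $|x|\le\sigma$.
For $y\in\D$ define
$$
f(y)=\frac{\lambda(x)^h}{\sqrt N}\sum_{i,k}\ip{\Omega,A_kw_i(x)}\ip{\Omega,B_kw_i(y)}
=\frac{\lambda(x)^h}{\sqrt N}\Big\langle\Omega\otimes\Omega,\,X\sum_iw_i(x)\otimes w_i(y)\Big\rangle .
$$
By \eqref{eqCoherent}, the vectors $w_i(x)\otimes w_i(y)$ are orthogonal with norm $\lambda(x)^{-h}\lambda(y)^{-h}$.
Therefore $|f|\le\lambda^{-h}$ on $\D$.

By Lemma \ref{lemContinuation}(1), $f$ extends holomorphically to $\D\cup\mcB$.
For $y\in\mcB\setminus\overline\D$ and $y^*=1/\bar y$, the extension is
$$
f(y)=\frac{\lambda(x)^h}{\sqrt N\,y^{2h}}\sum_{i,k}\ip{\Omega,A_kw_i(x)}\ip{w_i(y^*),B_k\Omega}
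=\frac{1}{\sqrt N\,y^{2h}\lambda(y^*)^h}\sum_k\ip{\Omega,\tilde A_kQ_h\tilde B_k\Omega}.
$$
Here we used $U(\gamma_a)w_i=\lambda(a)^hw_i(a)$, and we set
$$
\tilde A_k=U(\gamma_x)^*A_kU(\gamma_x),\qquad \tilde B_k=U(\gamma_{y^*})^*B_kU(\gamma_{y^*}).
$$
These operators are localized in intervals of length at most $\ell$, and $\|\sum\tilde A_k\otimes\tilde B_k\|\le1$.
Since $|y|^2\lambda(y^*)=\lambda(y)$, Proposition \ref{propUpper} gives $|f|\le\delta\lambda^{-h}$ on $\mcB\setminus\overline\D$.

Apply Lemma \ref{lemPropagation} with $\mcO=\D\cup\mcB$, a fixed disc $\Delta\subset\mcB\setminus\overline\D$, and $\mcK=\{|y|\le\sigma\}$.
Evaluating at $y=x$, we find absolute constants $C_2$ and $\alpha>0$ with
$$
|\ip{\Omega\otimes\Omega,XW(x)}|=\lambda(x)^{-h}|f(x)|\le C_2^h\delta^\alpha\qquad\text{for all } |x|\le\sigma .
$$
By Kaplansky's density theorem, this holds for every contraction $X\in\mcA(J)\vnot\mcA(J)$.
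Proposition \ref{propLower}, applied to the vector $W$ of the strongly local VOA $\mcV\otimes\mcV$, now gives $C_1^{-2h}\le C_2^h\delta^\alpha$.
Thus $\sqrt N\le C_3^hM$ for an absolute $C_3\ge1$, that is,
$$
N_h\le(9C_3)^{2h}e^{2K_0c}.
$$
Summing over $h\le n$ and using \eqref{eqDecomposition} proves the theorem.
\qed

\section{Characters in arbitrary genus}

\subsection{Main result}\label{secMain}

Modular invariance carries Theorem \ref{thmCounting} from low to high temperature, as in Cardy's argument (compare \cite{HKS}), and from the vacuum to the other modules.

\begin{theorem}\label{thmMain}
There is an absolute constant $K$ for which the following hold.
\begin{enumerate}
\item Every unitary strongly rational VOA $\mcV$ satisfies
$$
\Tr_\mcV e^{-\beta L_0}\le\exp\Big(\frac{\pi^2c}{6\beta}+Kc\Big),\qquad
\dim\mcV_n\le\exp\big(2\pi\sqrt{cn/6}+Kc\big)
$$
for all $\beta>0$ and $n\ge0$.
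\item If $\mcC$ has rank $d$ and total quantum dimension $\mcD$, then the unitary VOAs in the genus $(\mcC,c)$ have at most $(\mcD e^{Kc})^{d(1+c/24)}$ different character vectors.
In particular, Conjecture \ref{cnjCharacters} holds for unitary VOAs.
\end{enumerate}
\end{theorem}

\begin{proof}
If $c=0$ then $\mcV=\C\Omega$.
Otherwise unitarity of the Virasoro representation gives $c\ge\frac12$, so absolute factors can be absorbed into $e^{Kc}$.
Put
$$
Z(\beta)=\Tr_\mcV e^{-\beta L_0},\qquad \tilde Z(\beta)=\sum_iS_{0i}\Tr_{M_i}e^{-\beta L_0},\qquad\beta'=4\pi^2/\beta .
$$
Both functions are positive and non-increasing, by \eqref{eqS} and positivity of energy.
The modular transformation $\tau\mapsto-1/\tau$ reads
\begin{equation}\label{eqModular}
Z(\beta)=e^{(\beta'-\beta)c/24}\tilde Z(\beta').
\end{equation}
By Theorem \ref{thmOAI}, we may apply Theorem \ref{thmCounting} to $\mcV$.
Let $\beta_0$ exceed the constant in that theorem by $1$.
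Summing a geometric series and using \eqref{eqModular}, we find an absolute $K_1$ with
\begin{equation}\label{eqBeta}
Z(\beta_0)\le e^{K_1c},\qquad\tilde Z(\beta_0')\le e^{K_1c}.
\end{equation}

For $\beta\ge\beta_0$ we have $Z(\beta)\le e^{K_1c}$.
For $\beta\le\beta_0$ we have $\beta'\ge\beta_0'$, and \eqref{eqModular} gives $Z(\beta)\le e^{\beta'c/24}e^{K_1c}$.
This is the first inequality in (1).
For $n\ge1$, the second follows from $\dim\mcV_n\le e^{\beta n}Z(\beta)$ with $\beta=\pi\sqrt{c/6n}$.

For (2), we first observe that within a genus the character vector is determined by the integers $\dim M_i(m)$ with $0\le m\le c/24$.
Indeed, if these agree for two VOAs, then the difference $\bbY$ of their character vectors tends to $0$ as $\operatorname{Im}\tau\to\infty$.
Since $\rho$ is unitary, the subharmonic function $\|\bbY\|^2$ is $\SL(2,\Z)$-invariant.
It therefore attains its maximum in $\bbH$, so it is constant, and hence zero.

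The twist $\theta_i$ fixes the energies of $M_i$ modulo $1$, so at most $d(1+c/24)$ of these integers can be non-zero, in positions determined by the genus.
By \eqref{eqS} and \eqref{eqBeta}, each of them satisfies
$$
\dim M_i(m)\le\mcD\,e^{\beta_0'm}\tilde Z(\beta_0')\le\mcD\,e^{(K_1+\beta_0'/24)c}.
$$
Counting the possibilities proves (2).
\end{proof}

\begin{remark}
The term $2\pi\sqrt{cn/6}$ cannot be improved, as it is the Cardy asymptotic for $\log\dim\mcV_n$ when $\mcV$ is fixed and $n\to\infty$.
By (2), the unitary holomorphic VOAs of central charge $c$ have at most $e^{O(c^2)}$ characters.
Combining (2) with rank-finiteness \cite{BNRW}, unitary strongly rational VOAs with bounded central charge and a bounded number of irreducible modules have finitely many character vectors altogether.
Some restriction on the category is needed, as the rank one lattice VOAs show.
\end{remark}

\subsection{Extremal characters}

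Theorem \ref{thmMain} gives finiteness of unitary extremal characters in every genus.
Under a condition on the twists we get uniqueness as well, and unitarity is not needed.

\begin{proposition}\label{propExtremal}
Suppose that the twists of $\mcC$ satisfy $\theta_i=\theta_j$ only when $j\in\{i,i^*\}$.
Then the character vector of an extremal VOA in the genus $(\mcC,c)$ is determined by its minimal energies, and there are finitely many such character vectors.
\end{proposition}

\begin{proof}
Let $\Sigma$ contain one index from each set $\{i,i^*\}$.
The characters indexed by $\Sigma$ have distinct $T$-eigenvalues, so they form a basis for the span of the characters.

Suppose that two extremal VOAs have the same minimal energies, and that the difference $\bbY$ of their character vectors is non-zero.
The values of $\bbY$ span a non-zero $\rho$-invariant subspace $E\subset\C^d$.
It lies in the span of the vectors $e_i+e_{i^*}$, on which $T$ has simple spectrum, so $E$ is spanned by some of these vectors.
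By \eqref{eqS}, $S(e_i+e_{i^*})$ has non-zero $0$-th coordinate, and so $e_0\in E$.
Since $Se_0\in E$ has no zero coordinate, no component of $\bbY$ vanishes identically.

The components $\bbY_i$ with $i\in\Sigma$ are thus linearly independent, and their span is $\SL(2,\Z)$-invariant.
They satisfy the hypothesis of Theorem \ref{thmWronskian} with $a_i=h_i$ for $i\ne0$, and with $a_0=1$ because both vacuum characters have leading coefficient $1$.
This contradicts \eqref{eqExtremal}.

Finally, the $h_i$ are non-negative, fixed modulo $1$, and bounded by Theorem \ref{thmWronskian}, so there are finitely many choices for them.
\end{proof}

Every unitary modular tensor category of rank two or three satisfies this hypothesis \cite{RSW}, so we recover the uniqueness and finiteness statements of \cite[Thm. 3.1]{TW}.
Two classical VOAs show that uniqueness can fail in rank four.

Let $\Lambda$ be the Leech lattice.
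The VOA $V_\Lambda^+$ has four irreducible modules, all simple currents, with fusion group $(\Z/2\Z)^2$ and minimal energies $0,1,2,\frac32$ \cite{FLM,EMS}.

Next choose $v\in\Lambda$ with $(v,v)=8$, and let $L=\{x\in\Lambda:(x,v)\in2\Z\}$.
Then $L^*/L\cong(\Z/2\Z)^2$, and the minimal energies of the modules of the lattice VOA $V_L$ are half the minimal norms of the cosets.
The coset $L+v/2$ has even norms and contains $v/2$, which gives $h_1=1$.
The coset $\Lambda\setminus L$ contains a vector of norm $4$, since such vectors generate $\Lambda$, which gives $h_2=2$.
The last coset has odd norms.
If it contained a vector $y$ of norm $1$, then $2y\equiv v$ modulo $2\Lambda$, and one of $v\pm2y$ would be a non-zero vector of $2\Lambda$ of norm at most $12$, which is impossible.
So $h_3\ge\frac32$, and Theorem \ref{thmWronskian} forces equality.

Both representation categories are therefore pointed, with group $(\Z/2\Z)^2$ and twists $(1,1,1,-1)$, so both are the toric code.
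Both VOAs are unitary \cite{DL}.
Both have four linearly independent characters, and \eqref{eqExtremal} reads $30<33$, so both are extremal.
Their characters differ:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
\mcV & c & h_1 & h_2 & h_3 & \dim\mcV_1\\
\hline
V_\Lambda^+ & 24 & 1 & 2 & \frac32 & 0\\
\hline
V_L & 24 & 1 & 2 & \frac32 & 24\\
\hline
\end{array}
$$
The difference of the two character vectors has zero principal part for the exponent $h_i-c/24+\delta_{i0}$.
That exponent is therefore not bijective in the sense of \cite[\S2.3]{TW}, which answers the second half of \cite[Question 3.2]{TW} in the negative.

By Theorem \ref{thmMain}, the unitary case of H\"ohn's conjecture is now equivalent to a positive answer to the following question, which we leave open.

\begin{question}
Within a fixed genus, is each character vector realized by only finitely many isomorphism classes of unitary VOAs?
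\end{question}

\end{document}
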